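\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\trunc}{\;\mathrm{trunc}\;}

\title{Deterministic factorization of constant-depth circuits\\ without power series roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharjee, Kumar, Ramanathan, Saptharishi \& Saraf proved that a polynomial over $\Q$ given by a small constant-depth circuit can be factored deterministically in subexponential time. We give a short proof of their theorem.

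The proof rests on one formula, obtained by splitting $\log f$ into partial fractions. It expresses the factors of $f$ through truncated products of rational powers of translates of $f$. We factor $f$ along a curve through a hitting set and lift the factors with this formula. Correctness then comes down to the vanishing of a single constant-depth circuit. The argument needs no power series roots, field extensions, squarefree decomposition or circuits for resultants, and the circuits it outputs have constant depth.
\end{abstract}

\section{Introduction}

This paper concerns the following problem: \emph{given an algebraic circuit for $f\in\Q[x_1,\dots,x_n]$, find circuits for the irreducible factors of $f$, and find their multiplicities.} Kaltofen \cite{Kal89} and Kaltofen \& Trager \cite{KT90} solved it in randomized time polynomial in the circuit size and the degree. Any deterministic solution yields a deterministic polynomial identity test (PIT) \cite{SV10}, and for general circuits the converse also holds \cite{KSS15}.

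Constant-depth circuits have had subexponential time PIT since the lower bounds of Limaye, Srinivasan \& Tavenas \cite{LST21}. The reduction of \cite{KSS15} does not preserve depth, however, and a factorization algorithm came only with the work of Bhattacharjee, Kumar, Ramanathan, Saptharishi \& Saraf \cite{BKRSS25}. Their theorem, which was new even for sparse polynomials, has since been reproved twice \cite{BKRRSS25,BKRRSS26}. All three proofs make the input squarefree, lift the roots of a univariate restriction to power series, and analyze which sets of roots form factors. We show that these three steps can be left out.

\subsection{Our results}

We give a new proof of the main theorem of \cite{BKRSS25}. It includes the bound on the output depth that was added in \cite{BKRRSS25}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
For all constants $\varepsilon>0$ and $\Delta$, an $n$-variate polynomial over $\Q$ given by a depth-$\Delta$ circuit of size and degree $\poly(n)$ can be factored deterministically in time $\exp(O(n^\varepsilon))$. The irreducible factors are output, with their multiplicities, as circuits of size $\poly(n)$ and depth $\Delta+O(1)$.
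\end{theorem}

On the way we recover the structural theorem of \cite{BKRSS25}, that a variable reduction preserves irreducible factors, without assuming squarefreeness (Theorem~\ref{thm:reduction}).

\paragraph{What the proof assumes.} Besides textbook algebra we use two results: explicit hitting sets for constant-depth circuits, and the classical polynomial time algorithm for factoring polynomials in three variables. The proof in \cite{BKRSS25} also uses these hitting sets, together with factorization of dense polynomials in $n^{\varepsilon}$ variables. We use no result from \cite{BKRSS25,BKRRSS25,BKRRSS26} or \cite{AW24}.

\subsection{Related prior work}

The proof in \cite{BKRSS25} studies Newton iteration inside the hybrid argument for the Kabanets--Impagliazzo generator. It uses the results of Andrews \& Wigderson \cite{AW24} for squarefree decomposition, discriminants and divisibility tests. The factors are then recovered using number fields, a linear system over $\Q(\vx)$ and division elimination.

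Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi \& Saraf \cite{BKRRSS25} simplified this considerably. From a formula of Furstenberg they obtain constant-depth circuits for truncated power series roots, and with \cite{AW24} they combine these into factors over the base field. They conclude that every hitting set generator for constant-depth circuits preserves the factorization pattern. The same authors \cite{BKRRSS26} recently gave a further algorithm, which needs only whitebox PIT and univariate factorization. It builds on \cite{AW24,BKRRSS25}, and groups the roots using a logarithmic derivative criterion and a new algorithm for kernels of polynomial matrices. These two papers are the closest to ours. Section~\ref{sec:whitebox} shows that our formula gives a whitebox reduction as well.

Several ideas below are borrowed. Factoring a restriction to few variables and identifying the factors by their images on a line goes back to \cite{Kal89,KT90}. Taking the restriction from a hitting set generator is the plan of \cite{BKRSS25}. Factoring a function by splitting its logarithm additively is the classical Wiener--Hopf method \cite{Nob58}, and Lemma~\ref{lem:formula} is a finite, exact version of it. Logarithmic derivatives have long been used in factorization \cite{DL67,Lec06,DSS22}, and logarithms and exponentials underlie the constant-depth circuits of \cite{AW24}. Our contribution is the product formula of Lemma~\ref{lem:formula}, and the observation that one identity test and a greedy choice of base point then suffice.

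\section{Overview of the proof}

After a standard substitution, the input is a polynomial $P(T,\vx,z)$ that is monic in $z$ and becomes a univariate $P_0(z)$ at $T=0$.

\paragraph{A formula for a factor.} Suppose $P=A^eB$, where $A$ and $B$ become coprime univariates $u$ and $v$ at $T=0$. As power series in $T$,
\[
\log (P/P_0)=e\log(A/u)+\log(B/v).
\]
The first term has poles only at roots of $u$, and the second only at roots of $v$. So this is a partial fraction decomposition in $z$, and $\log(A/u)$ is obtained from $\log(P/P_0)$ by a \emph{linear} map that depends only on $u$, $v$ and $e$. Exponentiating gives a constant-depth circuit for $A$.

\paragraph{One identity.} This circuit can be written down from $u$, $v$ and $e$ whether or not a factor $A$ exists. We therefore substitute a hitting set generator for $\vx$, factor the result as $\prod A_i^{e_i}$, and write down the circuit $G_i$ suggested by each $A_i$. Then $P-\prod G_i^{e_i}$ is a small constant-depth circuit that vanishes on the generator, so it is zero. Each $G_i$ is irreducible because its restriction $A_i$ is.

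\paragraph{The base point.} The $A_i$ must be coprime at $T=0$. If they are not, they point us to a shift of the variables that gives $P_0$ more distinct roots. This can happen at most $\deg P_0$ times.

\subsection*{Organization}
Section~\ref{sec:prelims} has the preliminaries, and Section~\ref{sec:algorithm} the formal statements and the algorithm. The three steps above are carried out in Sections~\ref{sec:formula}, \ref{sec:reduction} and~\ref{sec:correctness}, which completes the proof. Section~\ref{sec:whitebox} is an optional extension.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and interpolation}

We write $\vx=(x_1,\dots,x_n)$, and irreducibility is always over $\Q$. Circuits have sum and product gates of unbounded fan-in and may use arbitrary rational constants. As in \cite{BKRSS25}, size is the number of edges. For $\gamma\in\Q[\vw]^n$, we write $P\circ\gamma$ for $P(T,\gamma(\vw),z)$. The polynomial $Q\trunc T^{k}$ consists of the terms of $Q$ of $T$-degree less than $k$.

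If $\deg_TQ\le m$, then $Q=\sum_{i=0}^m\lambda_i(T)\,Q|_{T=i}$, where the $\lambda_i$ are the Lagrange polynomials for $0,\dots,m$. Truncating the $\lambda_i$, or extracting a coefficient from them, does the same to $Q$. These operations therefore multiply circuit size by $\poly(m)$ and add $O(1)$ to the depth. This covers the homogeneous components of a polynomial $f(\vx)$, which are the $T$-coefficients of $f(T\vx)$.

\subsection{Hitting sets and factorization in few variables}

\begin{theorem}[\cite{LST21} with \cite{CKS19}; also \cite{AF22}]\label{thm:hitting}
Fix $\varepsilon>0$ and $\Delta,c\in\N$. For all large $n$, one can compute deterministically in time $\exp(O(n^\varepsilon))$ a set $H\subseteq\Z^n$ with the following property. Every nonzero polynomial in $\Q[\vx]$ with a circuit of depth at most $\Delta$ and size at most $n^c$ is nonzero at some point of $H$.
\end{theorem}

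A tuple $\gamma\in\Q[\vw]^n$ is a \emph{generator} for a class of polynomials if $Q(\gamma(\vw))\ne0$ for every nonzero $Q(\vx)$ in the class. A curve through all the points of a hitting set is a generator in one variable.

\begin{theorem}[\cite{Len84}; also \cite{Kal85}]\label{thm:dense}
A polynomial over $\Q$ in at most three variables, given by its coefficients, can be factored into irreducibles deterministically in time polynomial in its degree and the bit length of its coefficients.
\end{theorem}

\subsection{Regular polynomials}

We call $P\in\Q[T,\vx,z]$ \emph{regular} if its leading coefficient in $z$ is $1$ and $P_0:=P|_{T=0}$ lies in $\Q[z]$. (In the language of \cite{BKRSS25}, $P$ is monic and $T$-regularized.) The same definition applies with $\vw$ in place of $\vx$. If $P$ is regular then so is $P\circ\gamma$, and $(P\circ\gamma)_0=P_0$.

\begin{observation}\label{obs:regular}
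Every nonconstant factor of a regular polynomial is a scalar multiple of a regular polynomial of positive $z$-degree. Hence a reducible factor stays reducible under any substitution for $T,\vx$ that does not involve $z$.
\end{observation}
\begin{proof}
Let $P=AB$ be regular. The leading coefficients of $A$ and $B$ in $z$ multiply to $1$, so they are constants. The $\vx$-degrees of $A|_{T=0}$ and $B|_{T=0}$ add up to $0$, so both are $0$. The second statement follows because such substitutions preserve the $z$-degree of every factor.
\end{proof}

\begin{observation}\label{obs:preprocess}
Let $f\in\Q[\vx]$ have degree $d\ge1$, and suppose its degree-$d$ homogeneous component takes the value $\delta\ne0$ at $\va \in \Q^n$. For every $\vb\in\Q^n$, the polynomial
\[
P_\vb(T,\vx,z):=\delta^{-1}f(\vb+T\vx+z\va)
\]
is regular, of degree at most $d$ in each of $T$ and $z$. If $P_\vb=\prod_iG_i^{e_i}$ is its irreducible factorization, then $f=\delta\prod_iG_i(1,\vx-\vb,0)^{e_i}$ is the irreducible factorization of $f$.
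\end{observation}
\begin{proof}
The coefficient of $z^d$ in $f(\vb+T\vx+z\va)$ is $\delta$, which gives the first statement. Let $g$ be an irreducible factor of $f$. Then $g(\vb+\vx+z\va)$ is irreducible, being the image of $g$ under an automorphism of $\Q[\vx,z]$. By Observation~\ref{obs:regular}, so is $g(\vb+T\vx+z\va)$. Thus $\vx\mapsto\vb+T\vx+z\va$ carries the irreducible factors of $f$ to those of $P_\vb$, and $(T,\vx,z)\mapsto(1,\vx-\vb,0)$ carries them back.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

\subsection{Main theorems}

The first statement provides the circuit that turns a univariate factor into a candidate factor of $P$.

\begin{lemma}[Lifting]\label{lem:lift}
Fix $\Delta$. Let $P(T,\vx,z)$ be regular, of degree at most $D$ in each of $T$ and $z$, and given by a circuit of size $s$ and depth $\Delta$. Let $P_0=u^ev$, where $e\geq1$, the polynomials $u,v\in\Q[z]$ are monic and coprime, and $u\ne1$. In polynomial time one can construct a circuit of size $\poly(s,D)$ and depth $\Delta+O(1)$ for a polynomial $G=\Lift(P,u,e)$ such that $G|_{T=0}=u$ and the following holds.

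For every $\gamma\in\Q[\vw]^n$, if $P\circ\gamma=A^eB$ with $A,B$ regular and $A_0=u$, then $G\circ\gamma=A$.
\end{lemma}

\begin{theorem}[Variable reduction preserves the factorization]\label{thm:reduction}
There are $s'=\poly(s,D)$ and $\Delta'=\Delta+O(1)$ with the following property. Let $P$ be as in Lemma~\ref{lem:lift}, and let $\gamma$ be a generator for circuits of size $s'$ and depth $\Delta'$. Let $P\circ\gamma=\prod_{i=1}^rA_i^{e_i}$ be the factorization into distinct regular irreducibles, and suppose that the univariates $u_i:=(A_i)_0$ are pairwise coprime.

Then the polynomials $G_i:=\Lift(P,u_i,e_i)$ satisfy $G_i\circ\gamma=A_i$, and $P=\prod_{i=1}^rG_i^{e_i}$ is the irreducible factorization of $P$.
\end{theorem}

If $P_0$ is squarefree, the $u_i$ are automatically coprime. This case is the irreducibility preservation theorem of \cite{BKRSS25}, for an arbitrary generator as in \cite{BKRRSS25}.

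\begin{theorem}[Deterministic factorization]\label{thm:main}
Fix $\varepsilon>0$ and $\Delta,c\in\N$. For all large $n$, Algorithm~\ref{alg:main} does the following. Its input is a circuit of depth $\Delta$ and size $s\le n^c$, with constants of bit length at most $L$, that computes a nonconstant $f\in\Q[\vx]$ of degree at most $D\le n^c$. It outputs every irreducible factor of $f$, as a circuit of size $\poly(s,D)$ and depth $\Delta+O(1)$, together with its multiplicity. It is deterministic and runs in time $\exp(O(n^\varepsilon))\cdot\poly(L)$.
\end{theorem}

\subsection{The algorithm}

The size and depth parameters for the hitting set in Line~\ref{line:hit} are specified in Section~\ref{sec:correctness}.

\medskip
\begin{algorithm}[H]
\caption{Irreducible factors of a constant-depth circuit}\label{alg:main}
\DontPrintSemicolon
\KwIn{A circuit for $f\in\Q[\vx]$.}
\KwOut{Circuits for the irreducible factors of $f$, with multiplicities.}
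Compute a hitting set $H=\{\vh_1,\dots,\vh_N\}$ by Theorem~\ref{thm:hitting}. Interpolate $\gamma\in\Q[w]^n$ of degree less than $N$ with $\gamma(j)=\vh_j$ for all $j$.\label{line:hit}\;
Choose $\va\in H$ maximizing $d:=\deg f(z\va)$, and let $\delta$ be the leading coefficient of $f(z\va)$. Set $\vb\leftarrow\mathbf 0$.\label{line:direction}\;
Factor the trivariate polynomial $P_\vb\circ\gamma=\delta^{-1}f(\vb+T\gamma(w)+z\va)$ as $\prod_iA_i^{e_i}$, with distinct regular irreducibles $A_i$. Set $S\leftarrow\prod_iA_i$.\label{line:factor}\;
If $S_0$ is not squarefree, find $\tau,\omega\in\{0,\dots,2d^2N\}$ such that $S(\tau,\omega,z)$ is squarefree, set $\vb\leftarrow\vb+\tau\gamma(\omega)$, and return to Line~\ref{line:factor}.\label{line:move}\;
For each $i$, construct $G_i=\Lift(P_\vb,(A_i)_0,e_i)$ and output $\bigl(G_i(1,\vx-\vb,0),\,e_i\bigr)$.\label{line:output}\;
\end{algorithm}

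\section{Technical building block: a product formula for factors}\label{sec:formula}

Let $P_0=u^ev$ and $D$ be as in Lemma~\ref{lem:lift}. Put $M=D^2+1$, and let $\alpha_1,\dots,\alpha_M$ be the first $M$ positive integers that are not roots of $P_0$. For a polynomial $F$, we abbreviate $F|_{z=\alpha}$ to $F(\alpha)$. For a power series $y$ divisible by $T$ and $c\in\Q$, we write $(1+y)^c=\exp(c\log(1+y))=\sum_{m\ge0}\binom cm y^m$.

\begin{lemma}[Product formula]\label{lem:formula}
From $u,v,e,D$ one can compute in polynomial time rationals $c_{kj}$, for $1\le k,j\le M$, with the following property. If $A,B\in\Q[T,\vw,z]$ are regular with $A_0=u$ and $B_0=v$, and $F=A^eB$, then for every $k$,
\[
\frac{A(\alpha_k)}{u(\alpha_k)}\;\equiv\;\prod_{j=1}^M\left(\frac{F(\alpha_j)}{P_0(\alpha_j)}\right)^{c_{kj}}\pmod{T^{D+1}}.
\]
\end{lemma}
\begin{proof}
Consider the two spaces of rational functions
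\[
U=\{p/u^D: p\in\Q[z],\ \deg p<D\deg u\},\qquad V=\{q/v^D: q\in\Q[z],\ \deg q<D\deg v\}.
\]
A pair $(\phi,\psi)\in U\times V$ is determined by the values of $\phi+\psi$ at the $\alpha_j$. Indeed, suppose $p/u^D+q/v^D$ vanishes at all of them. Then $pv^D+qu^D$ has degree less than $M$ and has $M$ roots, so it is zero. By coprimality $u^D$ divides $p$, and hence $p=q=0$.

Every linear functional on $U\times V$ is therefore a linear combination of these $M$ values. So there are rationals $c_{kj}$ with
\begin{equation}\label{eq:weights}
\sum_{j=1}^Mc_{kj}\,(\phi+\psi)(\alpha_j)=\frac{\phi(\alpha_k)}{e}\qquad\text{for all }\phi\in U,\ \psi\in V.
\end{equation}
We find them by Gaussian elimination, imposing \eqref{eq:weights} on the bases $\{z^i/u^D\}$ and $\{z^i/v^D\}$.

Now work with power series in $T$ over the ring $\Q[z,1/P_0][\vw]$. Since $A$ is regular, $A-u$ is divisible by $T$ and has $z$-degree less than $\deg u$. Thus
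\[
\log\frac Au\;\equiv\;\sum_{m=1}^{D}\frac{(-1)^{m-1}}{m}\cdot\frac{(A-u)^m\,u^{D-m}}{u^D}\pmod{T^{D+1}},
\]
and on the right, the coefficient of each monomial in $T,\vw$ lies in $U$. In the same way, the coefficients of $\log(B/v)$ modulo $T^{D+1}$ lie in $V$. Applying \eqref{eq:weights} to each coefficient of $\log(F/P_0)=e\log(A/u)+\log(B/v)$ gives
\[
\sum_{j=1}^Mc_{kj}\log\frac{F(\alpha_j)}{P_0(\alpha_j)}\;\equiv\;\log\frac{A(\alpha_k)}{u(\alpha_k)}\pmod{T^{D+1}}.
\]
Exponentiating proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $\ell_1(z),\dots,\ell_M(z)$ be the Lagrange polynomials for $\alpha_1,\dots,\alpha_M$, and define
\begin{equation}\label{eq:lift}
G:=\left(\sum_{k=1}^M\ell_k(z)\,u(\alpha_k)\prod_{j=1}^M\;\sum_{m=0}^D\binom{c_{kj}}{m}\left(\frac{P(\alpha_j)}{P_0(\alpha_j)}-1\right)^{m}\right)\trunc T^{D+1}.
\end{equation}
Before truncation, this is an explicit constant-depth expression of size $\poly(D)$ in copies of $P$, and its $T$-degree is at most $MD^2$. Truncating by interpolation gives the required circuit. Each $P(\alpha_j)/P_0(\alpha_j)-1$ is divisible by $T$, so $G|_{T=0}=\sum_k\ell_k(z)u(\alpha_k)=u$.

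Suppose $P\circ\gamma=A^eB$ with $A,B$ regular and $A_0=u$, so that $B_0=v$. Substituting $\gamma$ for $\vx$ commutes with truncation in $T$, and replaces $P$ by $F=P\circ\gamma$ in \eqref{eq:lift}. By Lemma~\ref{lem:formula},
\[
G\circ\gamma=\Bigl(\sum_k\ell_k(z)A(\alpha_k)\Bigr)\trunc T^{D+1}.
\]
This equals $A$, because $\deg_zA\le D<M$ and $\deg_TA\le D$.
\end{proof}

\section{Preserving the factorization under variable reduction}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Since the $u_i$ are pairwise coprime, Lemma~\ref{lem:lift} gives $G_i\circ\gamma=A_i$ for every $i$. So
\[
E:=P-\prod_{i=1}^rG_i^{e_i}
\]
satisfies $E\circ\gamma=0$. As $\sum_ie_i\le D$, the polynomial $E$ has a circuit of size $\poly(s,D)$ and depth $\Delta+O(1)$; let $s'$ and $\Delta'$ be these bounds. If $E$ were nonzero, it would stay nonzero on fixing $T$ and $z$ to suitable rationals, and the generator would give $E\circ\gamma\neq0$. Hence $P=\prod_iG_i^{e_i}$.

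If some $G_i$ were reducible, then $G_i\circ\gamma=A_i$ would be reducible by Observation~\ref{obs:regular}. Finally, the $G_i$ are nonconstant and pairwise non-proportional, because the $A_i$ are.
\end{proof}

\section{Proof of correctness of the algorithm}\label{sec:correctness}

Keep the notation of Observation~\ref{obs:preprocess}, and let $\nu(\vb)\le d$ be the number of distinct complex roots of $f(\vb+z\va)$.

\begin{claim}\label{clm:move}
Let $\gamma\in\Q[w]^n$ have degree less than $N$, and let $S$ be the product of the distinct regular irreducible factors of $P_\vb\circ\gamma$. Then $S(\tau,\omega,z)$ is squarefree for some $\tau,\omega\in\{0,\dots,2d^2N\}$. If $S_0$ is not squarefree, every such pair satisfies $\nu(\vb+\tau\gamma(\omega))>\nu(\vb)$.
\end{claim}
\begin{proof}
The polynomial $S$ is squarefree and monic in $z$, so by Gauss' lemma its discriminant in $z$ is a nonzero polynomial in $T,w$. This discriminant has degree at most $2d^2N$ in each variable, so it is nonzero somewhere on the grid.

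For all $\tau,\omega$, the univariates $f(\vb+\tau\gamma(\omega)+z\va)$ and $S(\tau,\omega,z)$ have the same set of roots. So $\nu(\vb+\tau\gamma(\omega))=\deg_zS$ when $S(\tau,\omega,z)$ is squarefree. Taking $\tau=0$ shows that $\nu(\vb)<\deg_zS$ when $S_0$ is not squarefree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whatever $\va$ and $\vb$ are, $P_\vb$ has a circuit of size $O(s)$ and depth $\Delta+O(1)$. In Line~\ref{line:hit} we use the parameters $s'=\poly(n)$ and $\Delta'=O(1)$ that Theorem~\ref{thm:reduction} requires for such circuits, enlarged to cover the homogeneous components of $f$.

\emph{Correctness.} The top homogeneous component of $f$ is nonzero at some point of $H$. So Line~\ref{line:direction} finds $d=\deg f$, and $\va,\delta$ as in Observation~\ref{obs:preprocess}. By Claim~\ref{clm:move}, each return to Line~\ref{line:factor} increases $\nu(\vb)$, so this line runs at most $d$ times. At Line~\ref{line:output} the product of the $(A_i)_0$ is squarefree, so they are pairwise coprime. The curve $\gamma$ passes through $H$ and is therefore a generator. By Theorem~\ref{thm:reduction}, $\prod_iG_i^{e_i}$ is the irreducible factorization of $P_\vb$, and by Observation~\ref{obs:preprocess} the output is that of $f$. The size and depth bounds come from Lemma~\ref{lem:lift}.

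\emph{Running time.} Let $K=\exp(O(n^\varepsilon))$ bound $n$ and the bit length of $H$. The coefficients of $\gamma$ have bit length $\poly(K)$. So does $\vb$, which is a sum of at most $d$ vectors $\tau\gamma(\omega)$. A circuit of constant depth can be evaluated at a rational point in polynomial time. Hence the coefficients of the trivariate polynomial $P_\vb\circ\gamma$, whose degree is at most $dN$, can be found by evaluation and interpolation in time $\poly(K,L)$. Factoring it by Theorem~\ref{thm:dense}, searching the grid and constructing the lifts also take time $\poly(K,L)$.
\end{proof}

\section{Extension: whitebox PIT suffices}\label{sec:whitebox}

Lemma~\ref{lem:lift} also gives a short proof of the reduction of \cite{BKRRSS26} for constant-depth circuits. This variant has a further benefit. The constants output by Algorithm~\ref{alg:main} may have subexponential bit length, whereas here they have polynomial bit length.

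\begin{theorem}[\cite{BKRRSS26}]
Given an oracle for PIT of constant-depth circuits, the task of Theorem~\ref{thm:main} can be solved in deterministic polynomial time.
\end{theorem}
\begin{proof}
By fixing one variable at a time, the oracle finds a point with polynomially bounded integer coordinates at which a given nonzero circuit is nonzero. In this way we find $d$, $\va$ and $\delta$. We maintain a point $\vb$, initially $\mathbf 0$, and a factorization $(P_\vb)_0=\prod_iu_i^{e_i}$ with monic nonconstant $u_i$ whose product is squarefree, such that
\begin{quote}
$(*)$ if $P_\vb=BC$ with $B,C$ regular and $B_0,C_0$ coprime, then each $u_i$ divides $B_0$ or $C_0$.
\end{quote}
For each new $\vb$ we start from the irreducible factorization of $(P_\vb)_0$, which satisfies $(*)$.

In each round, set $G_i=\Lift(P_\vb,u_i,e_i)$ and test whether $P_\vb=\prod_iG_i^{e_i}$. If so, the $G_i$ are regular with $(G_i)_0=u_i$. They are irreducible, since a proper nonconstant regular factor $G'$ of $G_i$ would make $B=(G')^{e_i}$ violate $(*)$. We then finish by Observation~\ref{obs:preprocess}.

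Otherwise, find $\vh$ such that the identity fails at $\vx=\vh$. Factor the bivariate polynomial $P_\vb\circ\vh$ as $\prod_kA_k^{m_k}$, with distinct regular irreducibles $A_k$. If $\prod_k(A_k)_0$ is not squarefree, increase $\nu(\vb)$ using Claim~\ref{clm:move} with the constant curve $\gamma=\vh$ and $N=1$.

In the remaining case, each root of $(A_k)_0$ has multiplicity exactly $m_k$ in $(P_\vb)_0$. Suppose every $(A_k)_0$ divided some $u_i$. Grouping the $A_k$ would give $P_\vb\circ\vh=\prod_iB_i^{e_i}$ with $B_i$ regular and $(B_i)_0=u_i$. Lemma~\ref{lem:lift} would then give $G_i\circ\vh=B_i$, contrary to the choice of $\vh$. So some $(A_k)_0$ shares roots with both $u_i$ and $u_j$, for some $i\neq j$. Then $e_i=e_j=m_k$, and we replace $u_i$ and $u_j$ by their product. This preserves $(*)$: the irreducible $A_k$ divides $B\circ\vh$ or $C\circ\vh$, say the former, so $u_i$ and $u_j$ both share a root with $B_0$, and hence both divide it.

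The point $\vb$ takes at most $d$ values, and there are fewer than $d$ merges for each. So there are at most $d^2$ rounds. The entries of $\vb$ stay polynomially bounded integers, so each round takes polynomial time.
\end{proof}

\end{document}
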